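# Cluster charts and inverse theorems for KP solitons on arbitrary positroid cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodama and Williams proved that the regions of a generic soliton graph for the totally positive Grassmannian are labelled by a cluster, and they asked for a generalization to all positroid cells. We prove such a generalization. For every positroid cell and every generic multi-time, the dominant Plücker coordinates cut out a cluster torus of the open positroid variety, whether or not the graph has X-crossings. This solves their inverse problem for all cells in all generic time directions. We also prove two inverse theorems with no largeness or genericity assumption on time: an exact tropical uniqueness theorem, and a Lipschitz estimate that is uniform in the soliton and in time.

## 1. Introduction

### 1.1 Setting

Fix $n\ge3$, $0<k<n$ and $\kappa_1<\dots<\kappa_n$. As in [KW], assume that for each $r$ the sums of $r$ distinct $\kappa$'s are distinct. Put $v_j=(\kappa_j,\kappa_j^2)$. For a family indexed by $[n]$, a subscript $J\subset[n]$ denotes the sum over $J$. Then:

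- the points $v_j$ are in counterclockwise convex position;
- no two chords $v_iv_j$ are parallel;
- the points $v_J$, $|J|=k$, are distinct.

Let $A\in (Gr_{k,n})_{\ge0}$ lie in the cell $S_M$ of the positroid $M=\{J:\Delta_J(A)>0\}$, and let $d=\dim S_M$. For $z=(x,y)$ and $\mathbf t=(t_3,\dots,t_m)$, put $\omega_j(\mathbf t)=\sum_{r\ge3}\kappa_j^rt_r$ and

$$\tau_A(z,\mathbf t)=\sum_{J\in M}\Delta_J(A)K_J\,e^{\langle z,v_J\rangle+\omega_J(\mathbf t)},\qquad K_J=\prod_{i<j\text{ in }J}(\kappa_j-\kappa_i).$$

The KP soliton is $2\partial_x^2\log\tau_A$. Let $f_A$ be the logarithm of the largest term of $\tau_A$. The *contour plot* at time $\mathbf t$ is the corner locus of $f_A(\cdot,\mathbf t)$, with each region labelled by its dominant $J$.

For any function $p:M\to\mathbb R$, put

$$F_p(z)=\max_{J\in M}\,(p_J+\langle z,v_J\rangle).$$

Let $N_p(z)$ be the set of maximizers. Let $V(p)$ be the set of region labels, that is, of those $J$ with $N_p(z)=\{J\}$ for some $z$.

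A vector $\omega\in\mathbb R^n$ defines the function $J\mapsto\omega_J$. The corner locus of $F_{\omega(\mathbf a)}$ is the *asymptotic contour plot*, or soliton graph, in the time direction $\mathbf a$. Each $N_\omega(z)$ is a matroid. The dimension of a matroid will mean the dimension of its base polytope.

Call $\omega$ **generic** if every $N_\omega(z)$ has dimension at most 2. The plot then has only trivalent vertices and X-crossings. More generally, call $\omega$ **simple** if no $N_\omega(z)$ has a connected component with more than three elements.

The phase $\omega_j+\langle z,v_j\rangle$ is constant on each component of $N_\omega(z)$. So $\omega$ is simple whenever all its third divided differences with respect to $\kappa$ are nonzero. This excludes at most $\binom n4$ hyperplanes of directions $\mathbf a$, and it holds for $\mathbf a=\pm(1,0,\dots,0)$. Every plot that is generic in the sense of [KW] is simple (Remark 6).

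### 1.2 Previous results

Kodama and Williams [KW] proved the following.

- They described the soliton graphs of all cells for $\mathbf a=\pm(1,0,\dots,0)$ (Section 8).
- For the **top cell**, the labels of a generic soliton graph form a cluster (Theorem 10.12).
- A generic contour plot at large time determines $A$, provided that $A$ is in the **top cell** (Theorem 11.2) or that **all higher times vanish** (Theorem 11.4).

After Theorem 10.12 they conjectured an extension to Schubert cells and a "suitable generalization" to all positroid cells.

For the top cell, Karpman and Kodama [KK] studied which plabic graphs occur, and Galashin, Postnikov and Williams [GPW] proved that soliton graphs evolve by plabic moves. The inverse method has recently been transferred to other integrable systems, again for the top cell [NHPR]. The paper [KW2] treats arbitrary real points as $t_3\to-\infty$.

Cluster structures are now known on open Schubert varieties [SSW] and open positroid varieties [GL]. Together with [KW, Corollary 10.9], this covers Schubert cells when the graph has no X-crossing. Further seeds come from planar graphs with relabelled boundary [FS, Wu]. Each individual nonzero Plücker coordinate is a cluster monomial [MMSV]. To my knowledge, no earlier result gives the cluster theorem or the inverse theorem for general cells at general multi-times.

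With X-crossings, the literal statement of Theorem 10.12 fails. On the Schubert cell $\Delta_{12}=0$ in $Gr_{2,4}$, the graph for $t_3\gg0$ has five labels, and they satisfy $\Delta_{13}\Delta_{24}=\Delta_{14}\Delta_{23}$. A cluster has only four elements. The statement that does generalize concerns the torus defined by the labels.

### 1.3 New results

Let $X$ be the affine cone over the complex positroid variety of $M$, and $X^\circ\subset X$ the cone over the open positroid variety. Put

$$U(\omega)=\{\Delta_J\ne0\text{ for all }J\in V(\omega)\}\subset X.$$

In Theorems A and B we assume, as in [KW], that $M$ has no loops or coloops. Such elements can simply be deleted.

**Theorem A.** *Let $\omega$ be simple.*

1. *$U(\omega)$ is a cluster torus of $X^\circ$. Up to positive constants, the $\Delta_J$, $J\in V(\omega)$, are cluster monomials of one seed, and they generate the group of all Laurent monomials in that seed. Their irreducible factors in $\mathbb C[X^\circ]$ are its mutable variables.*
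2. *Every $\Delta_I$, $I\in M$, is a Laurent polynomial with positive integer coefficients in these $\Delta_J$.*
3. *If $\omega$ is generic and the plot has $\chi$ X-crossings, then it has $2d-n$ trivalent vertices and $d+1+\chi$ regions. The torus $U(\omega)$ is the subtorus of $(\mathbb C^\times)^{V(\omega)}$ defined by the two-term relations at the crossings.*
4. *Along a general path of vectors $\omega$, the torus changes exactly when some $N_\omega(z)$ is an octahedron. It then changes by one mutation.*

**Theorem B.** *Let $A\in S_M$ and let $\omega(\mathbf a)$ be simple. For all large $s$, the point $A$ is the only point of $(Gr_{k,n})_{\ge0}$ with its contour plot at time $s\mathbf a$. It is recovered by the Laurent polynomials of Theorem A.*

Theorem B contains both inverse theorems of [KW]. For generic plots, the labels can be read from the unlabelled picture by [KW, Lemma 11.1].

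The next two results hold at all times. Call $p:M\to\mathbb R$ *positroidal* if, for every $\theta\in\mathbb R^n$, the maximizers of $p_J+\theta_J$ form a positroid. These positroids are the *cells* of $p$. Tropicalizations of totally nonnegative points are positroidal (§2). They describe the large-scale limit in which $A$ is allowed to degenerate as well.

**Theorem C.** *If $p$ and $p'$ are positroidal, possibly with different domains, and $F_p=F_{p'}$ on $\mathbb R^2$, then $p=p'$.*

Write $\operatorname{osc}=\sup-\inf$. For $A,B$ in the same cell, put

$$D(A,B)=\operatorname*{osc}_{J\in M}\log\frac{\Delta_J(A)}{\Delta_J(B)},\qquad E_{\mathbf t}(A,B)=\operatorname*{osc}_{z\in\mathbb R^2}\log\frac{\tau_A(z,\mathbf t)}{\tau_B(z,\mathbf t)}.$$

**Theorem D.** *There is a constant $C$, depending only on $\kappa$, such that for every cell, all $A,B$ in that cell, and every $\mathbf t$,*

$$D(A,B)\le C\Big(1+\operatorname*{osc}_z\,(f_A-f_B)(z,\mathbf t)\Big),\tag{a}$$

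$$E_{\mathbf t}(A,B)\le D(A,B)\le C\,E_{\mathbf t}(A,B).\tag{b}$$

*If $A$ and $B$ lie in different cells, both oscillations over $z$ are infinite.*

Thus one contour plot, at any time, determines the cell exactly and all Plücker ratios up to a fixed factor. The content of (b) is its uniformity, since a term of $\tau_A$ can be arbitrarily small relative to $\tau_A$ on the whole plane. In particular, $\sup_{\mathbf t}E_{\mathbf t}\le C\inf_{\mathbf t}E_{\mathbf t}$.

I do not prove that the piecewise linear plot determines $A$ *exactly* at every finite time.

## 2. Results used

**(F1)** [Oh; ARW] A positroid $N$ consists of all $k$-sets $J$ with $|J\cap C|\le \operatorname{rk}_N C$ for every cyclic interval $C$.

**(F2)** [KLS] The variety $X$ is cut out of the cone over $Gr_{k,n}$ by the equations $\Delta_J=0$, $J\notin M$. It is irreducible of dimension $d+1$. The subset $X^\circ$ consists of the nonzero points whose cyclic intervals have the same ranks as in $M$.

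Suppose $M$ has no loops or coloops. Let $\pi(i)$ be the least $j>i$ such that $i$ lies in the span of $i+1,\dots,j$, with indices taken modulo $n$. Exactly $k$ elements $i\in[n]$ have $\pi(i)>n$, and

$$d=\sum_{i=1}^n\operatorname{rk}[i,\pi(i)]-k^2.\tag{1}$$

This is the formula $d=k(n-k)-\ell(\pi)$, rewritten using $\sum_i(\pi(i)-i)=kn$ and $\operatorname{rk}[i,\pi(i)]=\pi(i)-i-\#\{j>i:\pi(j)<\pi(i)\}$.

**(F3)** [Po; MS] For every positroid, the $d$ weights of its Le-network and one overall scalar define a map $(\mathbb C^\times)^{d+1}\to X^\circ$. Call its image $T_{\rm Le}$. Each $\Delta_J$, $J\in M$, is a nonempty sum of monomials in the parameters. Positive parameters give the cone over $S_M$. The entries of the reduced echelon matrix are signed sums over paths that travel left and down in the diagram.

**(F4)** The ring $\mathcal A=\mathbb C[X^\circ]$ is a cluster algebra with frozen variables inverted, with seeds given by reduced plabic graphs [GL]. A *cluster torus* is the open subset whose coordinate ring is the Laurent ring of one extended cluster.

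By [MS, Theorem 7.1], $T_{\rm Le}$ is the image of a cluster torus under a twist automorphism. The twist is a quasi-cluster automorphism, and the source and target conventions are quasi-equivalent ([CLSW, Theorem B and its corollary]; see also [Pr]). So the twist permutes the cluster tori, and these do not depend on the convention. Hence **$T_{\rm Le}$ is a cluster torus**.

No mutable vertex of these quivers is isolated. By the Laurent phenomenon in the adjacent seeds, a Laurent monomial in a cluster that belongs to $\mathcal A$ therefore has nonnegative mutable exponents. We call it a cluster monomial. Laurent expansions of cluster monomials have positive coefficients [LS].

**(F5)** [DW] Take a point of the Grassmannian over a field with a real valuation $\nu$. For every $\theta\in\mathbb R^n$, the maximizers of $-\nu(\Delta_J)+\theta_J$ form a matroid.

**Tropicalization.** For $\xi\in\mathbb R^{d+1}$, let $p^\xi_J$ be the logarithm of the largest monomial of $\Delta_J$ in (F3), evaluated at the parameters $e^\xi$. The map $\xi\mapsto p^\xi$ is continuous, piecewise linear and positively homogeneous. Moreover

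$$\log\Delta_J=p^\xi_J+O(1)\quad\text{uniformly in }\xi.\tag{2}$$

Each $p^\xi$ is positroidal. Indeed, take the parameters $e^{s\xi}$, multiply column $j$ by $e^{s\theta_j}$, and let $s\to\infty$. The limit is a totally nonnegative point supported on the maximizers of $p^\xi_J+\theta_J$. In particular the zero function on $M$ is positroidal.

## 3. Planar projections of positroid polytopes

The wall-crossing viewpoint below is that of fiber polytopes [BS], used for the top cell in [GPW].

For a matroid $N$, let $Q(N)=\operatorname{conv}\{v_J:J\in N\}$. Let $\partial N$ be the set of $J\in N$ for which $v_J$ is a vertex of $Q(N)$. The first lemma is a local form of the fact, from [KW, §5], that the unbounded solitons determine the cell.

**Lemma 1.** *For every cyclic interval $C$, we have $\operatorname{rk}_NC=\max_{J\in\partial N}|J\cap C|$. Consequently, if $N$ is a positroid and $N'$ is a matroid of the same rank with $Q(N')=Q(N)$, then $N'\subset N$.*

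*Proof.* Choose a generic $u\in\mathbb R^2$ for which $C$ is a superlevel set of $j\mapsto\langle u,v_j\rangle$. The basis maximizing $\langle u,v_J\rangle$ lies in $\partial N$. By the greedy algorithm, it meets $C$ in $\operatorname{rk}_N C$ elements.

If $Q(N')=Q(N)$, then $\partial N'=\partial N$, because the $v_J$ are distinct. So the interval ranks agree, and (F1) applies. ∎

We record some elementary facts. The polygon $Q(N_p(z))$ is the subdifferential of $F_p$ at $z$. These polygons form a subdivision of $Q(M)$ dual to the plot, and $\partial N_p(z)\subset V(p)$. Put

$$\hat p_J=\min_z\,(F_p(z)-\langle z,v_J\rangle),\qquad W(p)=\bigcup_zN_p(z)=\{J:\hat p_J=p_J\}.$$

Thus $\hat p\ge p$ is the concave envelope of $p$, and $F_{\hat p}=F_p$. The map $p\mapsto\hat p$ is continuous, piecewise linear and positively homogeneous.

Regular subdivisions refine under small perturbations. So for small $\eta\in\mathbb R^n$, each $N_{p+\eta}(z')$ is a face of some $N_p(z)$, and

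$$V(p)\subset V(p+\eta)\subset W(p+\eta)\subset W(p).\tag{3}$$

### Small cells

When a $(k-2)$-set and four other indices are fixed, we omit the set and call the indices $1,2,3,4$ in increasing order. Then

$$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}.\tag{4}$$

The six labels form an *octahedron*, with *poles* $13,24$ and *equator* $12,23,34,14$. The equator projects to the vertices of a parallelogram. The poles project to interior points of it, symmetric about its centre.

A two-dimensional positroid is a triangle or a square. By (4), a square is $\{13,24,14,23\}$ or $\{13,24,12,34\}$. In dimension at most 2 we have $\partial N=N$.

Call a matroid *elementary* if each component has rank or corank at most 1. Its polytope is then a product of simplices. This holds, for instance, if all components have at most three elements.

In dimension 3, the components with more than one element have sizes $(4)$, $(3,2)$ or $(2,2,2)$. So a three-dimensional positroid is elementary, an octahedron, or a *pyramid*, meaning an octahedron with one vertex removed. By (4), the removed vertex is equatorial.

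A function $\varphi$ with values in an abelian group is *additive* on a square if its sums over the two diagonals agree.

**Lemma 2.** *Let $N$ be elementary or a pyramid. If $\varphi$ is additive on all square faces of $N$ and vanishes on $\partial N$, then it vanishes on $N$.*

*Proof.* In the elementary case, additivity makes $\varphi$ a sum of functions $\varphi_i$ on the simplex factors. The polygon $Q(N)$ is the Minkowski sum of the projections $Q_i$ of the factors. Every vertex of the $i$th simplex gives a vertex of $Q_i$. As no two chords are parallel, each edge of $Q_i$ gives an edge of $Q(N)$ whose endpoints differ only in that factor. So each $\varphi_i$ is constant, and $\varphi=0$.

For a pyramid, the three remaining equatorial vertices lie in $\partial N$. The base projects to a nondegenerate parallelogram, so one pole projects outside their triangle. Hence $\partial N$ contains the apex and three vertices of the base. Additivity gives the fourth. ∎

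### Crossing walls

Let $p$ be positroidal. Call $\omega$ *generic for $p$* if all $N_{p+\omega}(z)$ have dimension at most 2. By (3) and the sentence preceding it, this condition is open, and on this open set $V(p+\omega)=W(p+\omega)$ is locally constant.

**Lemma 3.** *Generic vectors are dense. After a small perturbation, any two are joined by a segment with finitely many non-generic points. Let $\omega_0$ be such a point, and let $\omega_\pm$ be nearby points on its two sides.*

1. *All $N_{p+\omega_0}(z)$ have dimension at most 3.*
2. *If one of them is an octahedron, then one of its poles, $P_-$, lies in $V(p+\omega_-)$ and the other, $P_+$, lies in $V(p+\omega_+)$.*
3. *If moreover $p=0$, then $V(\omega_\pm)=V(\omega_0)\sqcup\{P_\pm\}$, and $P_\pm$ lies in no square $N_{\omega_\pm}(z')$.*

*Proof.* A cell $N$ of dimension $r\ge3$ can equal $N_{p+\omega}(z)$ only if $p_J+\omega_J$ is an affine function of $v_J$ on $N$. This confines $\omega$ to an affine subspace $H_N$ of codimension $r-2$. A general segment misses the subspaces with $r\ge4$. It crosses the distinct hyperplanes transversally and one at a time. This proves density and (1).

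For (2), let $N=N_{p+\omega_0}(z)$ be an octahedron and put $\eta=\omega-\omega_0$. Lift $v_1,\dots,v_4$ to the heights $\eta_j$. Let $\gamma(\eta)$ be the height of chord $13$ minus the height of chord $24$, above their crossing point. This linear form defines $H_N$, so it changes sign at $\omega_0$.

Choose $z'$, linear in $\eta$, so that $\eta_j+\langle z',v_j\rangle$ agrees for $j=1,3$ and agrees for $j=2,4$. For small $\eta$, the unique maximizer at $z+z'$ is $13$ if $\gamma>0$, and is $24$ if $\gamma<0$.

For (3), note that when $p=0$ the hyperplane of a three-dimensional cell is normal to the direction of the cell that the projection kills. For a cell with a four-element component, this direction is supported on those four elements. For a prism or a cube its support has five or six elements, since no two chords are parallel.

So any three-dimensional $N_{\omega_0}(z'')$ has the same four-element component as $N$. Three phases agree at only one point of the plane, so $z''=z$. Hence $W(\omega_0)=V(\omega_0)\sqcup\{13,24\}$.

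Wherever $24$ is a maximizer, comparison with the equator shows that phases $2,4$ are at least phases $1,3$. This forces $\gamma\le0$. The symmetric statement holds for $13$. With (3) and part (2), this gives the formula for $V(\omega_\pm)$.

Finally, $v_{P_\pm}$ is interior to $Q(N)$. So any $N_{\omega_\pm}(z')$ containing $P_\pm$ is a face of $N$, and an octahedron has no square face. ∎

**Lemma 4 (propagation).** *Let $p$ be positroidal and let $\varphi$ map $M$ to an abelian group. Assume:*

- *$\varphi$ is additive on every square cell of $p$;*
- *if $\varphi$ vanishes on the equator and one pole of an octahedral cell, then it vanishes on the other pole.*

*If $\varphi$ vanishes on $V(p+\omega)$ for one generic $\omega$, then $\varphi=0$.*

*Proof.* Suppose $\varphi$ vanishes on $V(p+\omega_-)$ at a wall. By (3), it vanishes on every $\partial N_{p+\omega_0}(z)$. Lemmas 2 and 3 and the second assumption show that it vanishes on $W(p+\omega_0)$. By (3), it vanishes on $V(p+\omega_+)$.

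So $\varphi$ vanishes on $V(p+\omega)$ for all generic $\omega$. Every $J\in M$ lies in such a set: take $\omega$ near a large multiple of the indicator vector $e_J$. ∎

### Counting relations

**Lemma 5.** *Let $M$ have no loops or coloops, and let $\omega$ be generic. Then the plot has $T=2d-n$ trivalent vertices and $d+1+\chi$ regions. Let $\Lambda$ be the abelian group generated by $V(\omega)$, subject to additivity at each X-crossing. Then $\Lambda\cong\mathbb Z^{d+1}$.*

*Proof.* Define a skew form on $\mathbb R^n$ by $\Omega(e_i,e_j)=\operatorname{sgn}(j-i)$. To a polygon with counterclockwise labels $I_1,\dots,I_r$, assign the number $\sum_s\Omega(e_{I_s},e_{I_{s+1}})$. This number is invariant under translation and additive over the subdivision of $Q(M)$.

A triangle is a translate of $\pm(e_a,e_b,e_c)$ with $a<b<c$, and this order is counterclockwise. It contributes 1. A square contributes 0, because

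$$\Omega(e_1-e_2,e_3-e_4)=\Omega(e_1-e_4,e_2-e_3)=0.$$

So $T$ is the number assigned to the boundary of $Q(M)$.

An edge of $Q(M)$ has an outer normal perpendicular to some chord $v_iv_j$. Order the pair so that the normal points toward the open cyclic arc $(i,j)$. In this direction only $i$ and $j$ are tied. By the greedy algorithm, an edge occurs exactly when $i$ and $j$ are parallel non-loops after contracting the arc. This means $j\equiv\pi(i)$.

There are therefore $n$ boundary edges. Counterclockwise, the edge for $i$ runs from $S\cup i$ to $S\cup j$, where $|S\cap(i,j)|=\operatorname{rk}[i,\pi(i)]-1$. Its contribution is

$$\sum_{l\in S\cup i}\big(\operatorname{sgn}(j-l)-\operatorname{sgn}(i-l)\big)=2\operatorname{rk}[i,\pi(i)]-1-2k\cdot\mathbf 1_{\pi(i)>n}.$$

Summing and using (1) gives $T=2d-n$. The subdivision has $(3T+4\chi+n)/2$ edges, so Euler's formula gives $|V(\omega)|=d+1+\chi$.

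Now form a graph $\Gamma$ from the plot. Let solitons pass through each other at X-crossings, and join all unbounded ends to one new vertex. Then $\Gamma$ has $T+1$ vertices and $(3T+n)/2$ edges. It is connected, because at each trivalent vertex some edge increases a fixed generic linear function. Its cycle rank is therefore $(T+n)/2=d$.

For an abelian group $G$, take differences of region values across the edges of the plot. This identifies $\operatorname{Hom}(\Lambda,G)$, modulo constants, with the $G$-valued flows on $\Gamma$. Indeed, additivity says exactly that the flow passes straight through each crossing. Hence $\operatorname{Hom}(\Lambda,G)\cong G^{d+1}$ naturally in $G$, and the claim follows. ∎

**Remark 6.** In [KW], generic means that the topology of the plot is stable under perturbing $\mathbf a$. Such plots are simple. A small change of $a_3$ makes all third divided differences nonzero. It therefore replaces any cell having a component of four or more elements by proper faces. By Lemma 1, these have smaller polygons, so the corresponding vertex of the plot splits.

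## 4. Proofs of Theorems A and B

Let $L(\omega)\subset\mathbb C(X)^\times$ be the group generated by the $\Delta_J$, $J\in V(\omega)$.

Consider a square face of $M$, say $\{13,24,14,23\}$. The labels $12$ and $34$ cannot both belong to $M$, since their midpoint lies in that face. So (4) gives $\Delta_{13}\Delta_{24}=\Delta_{14}\Delta_{23}$ on $X$, as in [KW, Theorem 9.1]. In other words, $J\mapsto\Delta_J\in\mathbb C(X)^\times$ is additive on squares.

In Steps 1–4, $\omega$ is generic and $L=L(\omega)$.

**Step 1: $L$ is free of rank $d+1$ and generates the function field.** Apply Lemma 4 with $p=0$ to the class of $\Delta_J$ in $\mathbb C(X)^\times/\mathbb Q(L)^\times$. The octahedral hypothesis follows from (4). We conclude that every $\Delta_I$ lies in $\mathbb Q(L)$.

By Lemma 5, $L$ is a quotient of $\Lambda\cong\mathbb Z^{d+1}$. The field $\mathbb C(X)$ has transcendence degree $d+1$. So a basis of $\Lambda$ maps to algebraically independent functions. Hence $L\cong\Lambda$, and $\mathbb Z[L]$ is a Laurent polynomial ring.

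**Step 2: every $\Delta_I$ lies in $\mathbb Z[L]$.** Let $\nu$ be the valuation of a prime element of this factorial ring. Put $w_I=-\nu(\Delta_I)$ for $I\in M$. Then $w=0$ on $V(\omega)=W(\omega)$, and we must show $w\le0$.

Suppose not, and set

$$s=\min_{I:\,w_I>0}\frac{\hat\omega_I-\omega_I}{w_I}>0.$$

Then $\omega+sw\le\hat\omega$ on $M$, with equality on $V(\omega)$. Thus $F_{\omega+sw}=F_\omega$. A label $I$ attaining the minimum belongs to $N_{\omega+sw}(z)$ for some $z$.

By (F5), $N_{\omega+sw}(z)$ is a matroid. Its polygon is the subdifferential of $F_\omega$ at $z$, which is the polygon of the positroid $N_\omega(z)$. Lemma 1 gives $I\in N_\omega(z)$. Hence $w_I=0$, a contradiction.

It follows that $\mathbb C[U(\omega)]=\mathbb C[L]$, so $U(\omega)$ is a torus. Together with Lemma 5, this proves A(3).

The matroid of any point of $U(\omega)$ lies between $\partial M$ and $M$. By Lemma 1 it has the interval ranks of $M$. Thus $U(\omega)\subset X^\circ$, and $\mathcal A\subset\mathbb C[L]$.

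**Step 3: one of these tori is a cluster torus.** Choose a generic $\omega$ near $(-\kappa_j^3)_j$, so that all its third divided differences are negative. We show that $U(\omega)=T_{\rm Le}$.

For any $z$ and $c$, the sequence $\omega_j+\langle z,v_j\rangle-c$ has no subsequence with signs $-,+,-,+$. Such a subsequence would give a positive third divided difference. So every superlevel set of the phases has the form $[1,a]\cup[b,b']$, where $a<b$ and either interval may be empty.

The rank of such a set of columns is constant on $T_{\rm Le}$. To see this, use the reduced echelon matrix. The rank is the number of pivots in $[1,a]$, plus the rank of the columns $[b,b']$ in the remaining rows. Paths travel only left and down. So those rows form the matrix of the Le-network obtained by deleting the corresponding top rows of the diagram. By (F3) for the smaller diagram, its interval ranks do not depend on the nonzero weights.

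Now let $J\in V(\omega)$. Choose $z$ in its region with all phases distinct. The greedy basis of a matroid depends only on the ranks of the superlevel sets. Hence $J$ is the greedy basis at every point of $T_{\rm Le}$, and $\Delta_J$ does not vanish there.

Thus $T_{\rm Le}\subset U(\omega)$. This inclusion is dense. A morphism of tori is a translate of a homomorphism, so it has closed image. Therefore $U(\omega)=T_{\rm Le}$, which is a cluster torus by (F4).

**Step 4: crossing a wall.** If no octahedron occurs at $\omega_0$, apply Lemma 2 to the class of $\Delta_J$ in $\mathbb C(X)^\times/L(\omega_0)$. Together with (3), it gives $L(\omega_-)=L(\omega_0)=L(\omega_+)$. The torus does not change.

Suppose an octahedron occurs, and that $U(\omega_-)$ is the torus of a seed $\Sigma$. Put $L_0=L(\omega_0)$, $R=\mathbb C[L_0]$ and $y_\pm=\Delta_{P_\pm}$. By Lemma 3(3), $P_\pm$ occurs in no defining relation of $\Lambda$. So Step 1 gives

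$$L(\omega_\pm)=L_0\times\langle y_\pm\rangle,\qquad \mathbb C[U(\omega_\pm)]=R[y_\pm,y_\pm^{-1}].$$

By (4), $y_-y_+=q$, where $q=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}\in R$. The two terms are distinct elements of $L_0$, because $X$ contains the cone over $Gr_{2,4}$ supported on this octahedron. So $q$ is not a unit of $R$. Hence $y_-$ is not a unit of $R[y_+^{\pm1}]$.

Each $\Delta_J$, $J\in V(\omega_-)$, lies in $\mathcal A$ and is a unit on the torus of $\Sigma$. So it is a constant times a cluster monomial of $\Sigma$.

Some mutable variable $x$ of $\Sigma$ occurs in none of the $\Delta_J$ with $J\in V(\omega_0)$. Otherwise each mutable variable would divide, in $\mathcal A\subset R[y_+^{\pm1}]$, a unit of $R$. Then all variables of $\Sigma$, and hence $y_-$, would be units of $R[y_+^{\pm1}]$.

Modulo constants, $L_0$ is thus contained in the group generated by the other $d$ variables of $\Sigma$. It is a direct summand of rank $d$, so it equals that group. Therefore $R$ is the Laurent ring of those variables. Also $y_-=\beta x$ for a unit $\beta$ of $R$, since the exponent of $x$ is $\pm1$ and is nonnegative.

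Let $xx'=q'\in R$ be the exchange relation. Then

$$x'=\beta\,(q'/q)\,y_+ .$$

Since $x'\in\mathcal A\subset R[y_+^{\pm1}]$, the element $q$ divides $q'$ in $R$. By the Laurent phenomenon, $y_+\in R[x'^{\pm1}]$, so $q'$ divides $q$. Hence $R[y_+^{\pm1}]=R[x'^{\pm1}]$. Thus $U(\omega_+)$ is the torus of the seed obtained by mutating $\Sigma$ at $x$.

By Step 3 and Lemma 3, $U(\omega)$ is a cluster torus for every generic $\omega$. We have also proved A(4).

**Step 5: conclusion.** Let $\omega$ be simple, and choose a nearby generic $\omega'$. All $N_\omega(z)$ are elementary, so Lemma 2 and (3) give $L(\omega)=L(\omega')$. Hence $U(\omega)=U(\omega')$ is a cluster torus.

Comparing the units of its coordinate ring gives the statement about monomials in A(1). The constants are positive, because Plücker coordinates in $M$ and cluster variables are positive on the cone over $S_M$. Any factor in $\mathcal A$ of a cluster monomial is a unit on the torus, so it is a constant times a cluster monomial. This gives the statement about irreducible factors.

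Each $I\in M$ belongs to $V(\omega'')$ for some generic $\omega''$. So $\Delta_I$ is a positive multiple of a cluster monomial. Its expansion in $\mathbb C[L(\omega)]$ has positive coefficients by [LS], and integer coefficients by Step 2. This proves A(2). ∎

**Proof of Theorem B.** Suppose $J$ is the unique maximizer for $\omega(\mathbf a)$ at $z$. Then for large $s$ it is the dominant term of $\tau_A$ at $(sz,s\mathbf a)$. So every element of $V(\omega(\mathbf a))$ labels a region of the contour plot.

The position of the edge between regions $I$ and $J$ gives $\Delta_I(A)/\Delta_J(A)$. This determines the Plücker coordinates of all labels up to a common factor, and A(2) gives the others.

If $B$ has the same plot, then $f_A-f_B$ is continuous and constant on each region, hence constant. The limit $\lim_{r\to\infty}f_A(rz,s\mathbf a)/r$ is the support function of $Q(M)$. So the positroid of $B$ has the same polygon, and $B\in S_M$ by Lemma 1. The reconstruction above gives $B=A$. ∎

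## 5. Inverse theorems at all times

**Proof of Theorem C.** The set

$$Z=\{\omega\in\mathbb R^n:F_{p+\omega}=F_{p'+\omega}\}$$

is closed and contains $0$. We show that it is open.

Let $\omega\in Z$. For each $z$, the positroids $N_{p+\omega}(z)$ and $N_{p'+\omega}(z)$ have the same polygon. By Lemma 1 they are equal. Hence $W(p+\omega)=W(p'+\omega)$, and $p=p'$ on this set. By (3), after a small change of $\omega$, both maxima are still attained in this set. So $Z$ is open, and $Z=\mathbb R^n$.

Every $J$ in the domain of $p$ lies in $W(p+\omega)$ for some $\omega$. It therefore lies in the domain of $p'$, and $p_J=p'_J$. The same holds with $p$ and $p'$ exchanged. ∎

**Proof of Theorem D.** Multiplying column $j$ of both matrices by $e^{\omega_j(\mathbf t)}$ preserves the cells and $D(A,B)$. So we may take $\mathbf t=0$.

Different cells have different polygons by Lemma 1. The differences $f_A-f_B$ and $\log\tau_A-\log\tau_B$ then grow linearly in some direction. This proves the last assertion. As there are finitely many cells, we may now fix $M$.

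*Proof of (a).* On $\mathbb R^{d+1}\times\mathbb R^{d+1}$, consider

$$g=\|p^\xi-p^{\xi'}\|_\infty,\qquad \hat g=\|\hat p^{\xi}-\hat p^{\xi'}\|_\infty .$$

Both are nonnegative, continuous, piecewise linear and positively homogeneous. By Theorem C, $\hat g=0$ implies $g=0$.

Choose a finite complete simplicial fan on whose cones both functions are linear. Comparing them on the generators of its rays gives a constant $C_1$ with

$$g\le C_1\hat g\le C_1\sup_z|F_{p^\xi}-F_{p^{\xi'}}|.$$

If $A$ has parameters $e^\xi$, then by (2) both $f_A$ and $\log\tau_A$ differ from $F_{p^\xi}$ by a uniformly bounded amount. Rescale the Plücker vector of $A$ so that $f_A-f_B$ vanishes at some point. Then (a) follows. The same argument gives

$$D(A,B)\le C_2\,(1+E_0(A,B)).\tag{5}$$

*Proof of (b).* The ratio $\tau_A/\tau_B$ is a weighted average of the numbers $r_J=\Delta_J(A)/\Delta_J(B)$. This gives the first inequality.

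Suppose the second fails. Then there are pairs $A_m,B_m\in S_M$ whose distances $D_m>0$ and $E_m$ satisfy $E_m=o(D_m)$. By (5), the $D_m$ are bounded.

Rescale so that $|\log(\tau_{A_m}/\tau_{B_m})|\le E_m$ everywhere. Then $|\log r_J|\le 2D_m$, where we suppress $m$ from $r_J$. Along a subsequence, the limits

$$\varphi(J)=\lim_m\frac{\log r_J}{D_m}$$

exist, and $\operatorname{osc}\varphi=1$. We will use Lemma 4 to show that $\varphi=0$.

**Choice of $p$.** Consider the finite family of nonnegative functions of $\xi$

$$\hat p^\xi_J-p^\xi_J,\qquad |p^\xi_I+p^\xi_{I'}-p^\xi_J-p^\xi_{J'}|\qquad(I,I',J,J'\in M).$$

Choose a finite complete simplicial fan on whose cones they are all linear. Let $B_m$ have parameters $e^{\xi_m}$. Pass to a subsequence such that all $\xi_m$ lie in one cone, and each coordinate with respect to its generators is bounded or tends to infinity.

Set the bounded coordinates to zero to obtain $\xi_m'$. Let $\xi$ be the sum of the remaining generators. Put $p^{(m)}=p^{\xi'_m}$ and $p=p^\xi$. Then

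$$\log\Delta_J(B_m)=p^{(m)}_J+O(1).$$

A function in our family that vanishes at $\xi$ vanishes at every $\xi'_m$. One that is positive at $\xi$ tends to infinity along $\xi'_m$.

**$\varphi$ vanishes on $W(p)$.** Let $J\in W(p)$. Then $J\in N_{p^{(m)}}(z_m)$ for some $z_m$. Write

$$\frac{\tau_{B_m}(z_m+z)}{\tau_{B_m}(z_m)}=\sum_I\beta_Ie^{\langle z,v_I\rangle}.$$

The $\beta_I$ are positive with sum 1, and $\beta_J$ is bounded away from 0 as $m\to\infty$. By our normalization,

$$\sum_I\beta_I(r_I-1)e^{\langle z,v_I\rangle}=O(E_m)\quad\text{for }|z|\le1.$$

These finitely many exponentials are linearly independent on the disc. So each coefficient is $O(E_m)$. Hence $r_J-1=o(D_m)$, and $\varphi(J)=0$. By (3), $\varphi$ vanishes on $V(p+\omega)$ for small generic $\omega$.

**The local hypotheses hold.** Divide (4) for $A_m$ by $\Delta_{13}\Delta_{24}(B_m)$. This gives

$$r_{13}r_{24}=\varepsilon_m\,r_{12}r_{34}+(1-\varepsilon_m)\,r_{14}r_{23},\qquad \varepsilon_m=\frac{\Delta_{12}\Delta_{34}}{\Delta_{13}\Delta_{24}}(B_m)\in[0,1],\tag{6}$$

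where a term involving a label outside $M$ is omitted.

If $\varphi$ vanishes on the equator of an octahedral cell, then (6) gives $\varphi(13)+\varphi(24)=0$. This is the octahedral hypothesis.

Now let $\{13,24,14,23\}$ be a square cell of $p$; the other type of square is symmetric. If $12$ or $34$ is not in $M$, then (6) gives additivity at once. Otherwise $p_{12}+p_{34}<p_{13}+p_{24}$, because $12$ and $34$ are not in the cell. By the choice of $p$, we have $\varepsilon_m\to0$. Since the $D_m$ are bounded, (6) gives

$$\log\frac{r_{13}r_{24}}{r_{14}r_{23}}=O(\varepsilon_mD_m)=o(D_m).$$

So $\varphi$ is additive on the square.

Lemma 4 now gives $\varphi=0$, which contradicts $\operatorname{osc}\varphi=1$. ∎
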